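\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\leb}{\mathcal{L}^d}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\MA}{Monge--Amp\`ere}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The adhesion model with rough initial potential:\\
convergence in the plane and its failure in space}
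\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adhesion model of cosmology transports mass along a potential Burgers flow and
sends the viscosity to zero. Liu and Pego proved that particle paths and mass have a
limit when the initial velocity potential is Lipschitz and semi-concave. We determine
what remains true for rough potentials. In one and two dimensions continuity suffices:
for every continuous subquadratic potential, almost every particle has a limiting path,
characterized by a differential inclusion, and the mass converges. In higher dimensions
the same holds for locally Lipschitz potentials, and this is sharp in the H\"older scale.
We construct a periodic potential on $\R^3$, H\"older continuous with every exponent
below one, for which neither the mass nor the paths of most particles have a limit.
We also answer a question of Liu and Pego. Under their hypotheses, the singular parts of
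the limiting mass and of the associated \MA\ measure have the same support. Without
semi-concavity the supports can differ.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The adhesion model describes how a uniform distribution of matter gathers into sheets,
filaments and clusters; see \cite{GSS} for a review. Its velocity potential solves
\begin{equation}\label{e:HJ}
 \D_t u^\eps+\tfrac12|\nabla u^\eps|^2=\tfrac12\eps\Delta u^\eps,
 \qquad u^\eps(\cdot,0)=\vp \quad\text{on }\R^d .
\end{equation}
A particle that starts at $y$ follows an integral curve $X^\eps_t(y)$ of $\nabla u^\eps$,
and the mass at time $t$ is the pushforward $\rho^\eps_t=(X^\eps_t)_\sharp\leb$ of
Lebesgue measure. The model is meant to be the limit $\eps\to0$. In this limit $u^\eps$
tends to the Hopf--Lax solution $u$, whose gradient is discontinuous. It is therefore not
evident that $X^\eps$ or $\rho^\eps$ converges.

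Liu and Pego \cite[Thms.~2.5 and 3.2]{LP} proved that both do if $\vp$ is Lipschitz and
semi-concave. The limiting path from $y$ is then the unique solution of
\begin{equation}\label{e:DI0}
 \dot x_t\in\D u_t(x_t),\qquad x_0=y,
\end{equation}
where $\D u_t$ is the superdifferential of $u_t=u(\cdot,t)$. They compared the limiting
mass $\rho_t$ with the \MA\ measure $\kappa_t$ of the convex function
$w_t=\frac12|x|^2-tu_t$, which is the measure used for cosmological reconstruction in
\cite{BFH}. The absolutely continuous parts agree, but the singular parts need not.

Two matters were left open in \cite{LP}. One is the treatment of potentials that are not
semi-concave. These include potentials that open voids, and the random scaling potentials
of the physical literature \cite{VDFN}, some of which are only H\"older continuous. The
other is whether $\rho_t$ and $\kappa_t$ always concentrate on the same ``cosmic web.''

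\subsection{Present results}

We assume only that $\vp$ is continuous and subquadratic. The velocity then obeys a
one-sided Lipschitz bound with constant $1/t$, which is not integrable at $t=0$, and
\eqref{e:DI0} can have many solutions. The natural hope is that this affects only a null
set of particles, so that the adhesion model is well defined for every such $\vp$. We
show that this is true exactly when $d\le2$. Precise statements are in
Theorems~\ref{t:main} and~\ref{t:counter}.

\begin{itemize}
\item If $d\le2$, then for \emph{every} continuous subquadratic $\vp$ and almost every
$y$, the solution of \eqref{e:DI0} is unique and is the limit of the viscous paths. The
mass converges. If $d=2$ and $\vp\in C^\alpha_{\rm loc}$, the exceptional particles form
a set of dimension at most $2-\alpha$.
\item In every dimension, uniqueness and convergence hold at each point where $\vp$ is
differentiable. So the mass converges for every locally Lipschitz $\vp$.
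\item If $d\ge3$, there is a periodic $\vp\in\bigcap_{\alpha<1}C^\alpha$ for which
$\rho^\eps_t$ has no limit at any $t\in(0,1]$. The paths fail to converge for a fraction
of the particles that can be taken arbitrarily close to one.
\end{itemize}

Theorem~\ref{t:web} concerns the limiting mass. Whenever paths are unique almost
everywhere, $\rho_t$ and $\kappa_t$ coincide off the shock set. If $\vp$ is Lipschitz and
semi-concave, their singular parts have the same support. This answers the question
raised in \cite[Sec.~1.4]{LP}. For $\vp=\dist(\cdot,\Z^2)$ the supports differ.

\subsection{Related literature}

For smooth periodic data, the limiting flow was constructed by Bogaevsky \cite{Bog}.
Khanin and Sobolevski \cite{KS} treated general convex Hamiltonians. Flows of one-sided
Lipschitz fields are studied in \cite{PR,LS}, with a constant that is integrable in time.
Solutions of \eqref{e:DI0} are generalized characteristics in the sense of \cite{CS}.
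For locally Lipschitz data, Albano, Cannarsa and Sinestrari \cite{ACS} note that they
exist from the initial time, exhibit points from which there are many, and determine when
they are singular. We know of no earlier result on almost everywhere uniqueness from the
initial time for non-semi-concave data in more than one dimension.

Several of our tools are borrowed. We pass to the limit by the variational inequality of
gradient flow theory \cite{AGS}, which is close to the method of \cite{Bog}. The energy in
Section~\ref{s:plane} is the Dirichlet form of the linearized \MA\ operator \cite{CG},
and we combine it with the classical length--area argument of Courant and Lebesgue. Its
monotonicity along the flow appears to be new. Proposition~\ref{p:straight} is the global
propagation of singularities of Cannarsa, Mazzola and Sinestrari \cite{CMS}, reproved in
our setting. That the two mass distributions agree in regular regions was observed in
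\cite{BV}.

Failure of a regularization to select a limit is known for transport by specially built
divergence-free fields \cite{DG,CCS,GGS}. From \cite{DG,CCS} we take the idea of a cascade
of scales whose outcome depends on the parity of the stage at which it is cut off. In our
problem the velocity cannot be prescribed: it must solve the unforced Burgers equation,
with the viscosity that is being removed. The spontaneous stochasticity found for
one-dimensional Burgers flow in \cite{ED} is a different effect, which occurs backward in
time at shocks.

\subsection{Discussion}

The planar result rests on a balance that is critical at the level of continuous data. By
time $t$ a particle has moved a distance $\ell(t)=o(\sqrt t)$. An energy inequality shows
that at most $O(1/t)$ disjoint discs of radius comparable to $\ell(t)$ can contain
particles with well-separated futures. Their total area tends to zero.

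In space, the third coordinate can be used to switch the planar velocity field from one
Burgers solution to another as time passes. A suitable sequence of switches carries one
bit of information from the viscous scale to scale one.

We have not found the exact modulus of continuity at which convergence fails for
$d\ge3$; log-Lipschitz potentials, for example, are not covered. Nor do we know whether
the bound $2-\alpha$ is attained when $\alpha<1$.

\subsection{Plan of the paper}

Section~\ref{s:paths} defines paths and states the convergence theorem. It proves all of
that theorem except the planar case, which occupies Section~\ref{s:plane}. The
counterexample is built in Section~\ref{s:space}, using one-dimensional estimates from
Appendix~\ref{a:oneD}. Section~\ref{s:web} compares $\rho_t$ with $\kappa_t$.

\section{Lagrangian flow for continuous potentials}\label{s:paths}

Throughout the paper, $\vp:\R^d\to\R$ is continuous and $\vp(y)=o(|y|^2)$ at infinity.

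\subsection{Viscous and inviscid paths}

Let $\gamma$ be the Gaussian measure with mean $x$ and covariance $\eps tI$. The
Cole--Hopf and Hopf--Lax formulas are
\begin{equation}\label{e:CH}
 u^\eps_t(x)=-\eps\log\int e^{-\vp/\eps}\,d\gamma,\qquad
 u^0_t(x)=u_t(x)=\min_\eta\Bigl(\frac{|x-\eta|^2}{2t}+\vp(\eta)\Bigr).
\end{equation}
Write $M_t(x)$ for the set of minimizers, and put $u^\eps_0=\vp$. The function
$u^\eps_t(x)$ is jointly continuous in $(x,t,\eps)\in\R^d\times[0,\infty)\times[0,1]$, and
is $O(1+|x|^2)$ uniformly for bounded $t$. These standard facts follow from the Laplace
principle and from comparison with the explicit solutions for quadratic data.

The function $w^\eps_t=\frac12|x|^2-tu^\eps_t$ is convex. For $\eps>0$, let $Y$ be a
random point whose law is proportional to $e^{-\vp/\eps}\gamma$. Then
\begin{equation}\label{e:gibbs}
 \nabla w^\eps_t(x)=\E Y,\qquad
 \nabla^2w^\eps_t(x)=\frac{\operatorname{Cov}Y}{\eps t}>0 .
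\end{equation}
For $\eps=0$ we have $\D w_t(x)=\co M_t(x)$. In both cases we set
$\D u^\eps_t(x)=(x-\D w^\eps_t(x))/t$. Thus $q\in\D u^\eps_t(x)$ if and only if
\begin{equation}\label{e:super}
 u^\eps_t(z)\le u^\eps_t(x)+q\cdot(z-x)+\frac{|z-x|^2}{2t}\qquad\text{for all }z .
\end{equation}
Taking $z=x-rq/|q|$ gives
\begin{equation}\label{e:qosc}
 |q|\le\frac1r\osc_{\overline{B(x,r)}}u^\eps_t+\frac r{2t}\qquad\text{for all }r>0 .
\end{equation}
With $r=\sqrt t\,(1+|x|)$ we obtain
\begin{equation}\label{e:qbound}
 |q|\le C_T\frac{1+|x|}{\sqrt t}\qquad\text{for }0<t\le T,\ \ 0\le\eps\le1 .
\end{equation}

\begin{definition}
Let $\eps\in[0,1]$. An \emph{$\eps$-path from $y$} is a continuous curve
$t\mapsto x_t$ on $[0,\infty)$, locally Lipschitz for $t>0$, such that $x_0=y$ and
$\dot x_t\in\D u^\eps_t(x_t)$ for a.e.~$t$. We call it \emph{inviscid} if $\eps=0$.
\end{definition}

\begin{lemma}\label{l:paths}
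\begin{itemize}
\item[(i)] If $\eps_j\to\eps$, $y_j\to y$ and $x^j$ is an $\eps_j$-path from $y_j$, then
a subsequence converges locally uniformly on $[0,\infty)$ to an $\eps$-path from $y$. For
every $\eps$ and $y$ there is an $\eps$-path from $y$.
\item[(ii)] For two $\eps$-paths, $|x_t-\hat x_t|/t$ is nonincreasing in $t>0$.
\item[(iii)] For $0<s\le t$, solving the inclusion from time $s$ to time $t$ defines a
Lipschitz map $X^\eps_{t,s}$ of $\R^d$. It is a diffeomorphism if $\eps>0$, and it
converges locally uniformly to $X_{t,s}:=X^0_{t,s}$ as $\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:qbound} and Gronwall's lemma, $1+|x_t|$ and $1+|x_0|$ are comparable for
$t\le T$, uniformly in $\eps$. Paths from a bounded set are therefore equicontinuous, and
uniformly Lipschitz on compact subsets of $(0,\infty)$. By \eqref{e:super}, the inclusion
is equivalent to
\[
 \int_a^b\Bigl(u^\eps_t(z)-u^\eps_t(x_t)-\frac{|z-x_t|^2}{2t}\Bigr)dt
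 \le\tfrac12|z-x_a|^2-\tfrac12|z-x_b|^2
\]
for all $z$ and all $0<a<b$. This inequality passes to locally uniform limits. For
$\eps>0$ the field is smooth at positive times, so we may start from $y$ at time $s>0$.
Letting $s\to0$, and then $\eps\to0$, gives existence. This proves (i).

Adding two copies of \eqref{e:super} gives
\begin{equation}\label{e:osl}
 (q-\hat q)\cdot(x-\hat x)\le|x-\hat x|^2/t
 \qquad\text{for }q\in\D u^\eps_t(x),\ \hat q\in\D u^\eps_t(\hat x),
\end{equation}
which implies (ii). Both arguments apply from any initial time $s>0$, and yield (iii).
\end{proof}

For $\eps>0$ we write $X^\eps_t(y)$ for any measurable choice of $\eps$-paths, and
$\rho^\eps_t=(X^\eps_t)_\sharp\leb$. Our results do not depend on the choice. If $\vp$ is
bounded and H\"older continuous with exponent $\alpha$, there is only one choice, since
heat kernel estimates give $|\nabla^2u^\eps_t|\le C_\eps t^{\alpha/2-1}$ for small $t$.

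\subsection{Zero-viscosity limit}

Let $\calN$ be the set of points from which more than one inviscid path starts. For
$y\notin\calN$, denote the inviscid path from $y$ by $X_t(y)$. The following is our main
convergence theorem.

\begin{theorem}\label{t:main}
Assume $\vp$ is continuous and subquadratic.
\begin{itemize}
\item[(a)] Let $y\notin\calN$. If $\eps_j\to0$, $y_j\to y$ and $x^j$ is any $\eps_j$-path
from $y_j$, then $x^j_t\to X_t(y)$ uniformly on bounded time intervals. In particular
$X_t$ is continuous on $\R^d\setminus\calN$. Paths that meet at a positive time agree
from then on.
\item[(b)] If $\vp$ is differentiable at $y$, then $y\notin\calN$. Hence $|\calN|=0$ for
locally Lipschitz $\vp$, in every dimension.
\item[(c)] If $d=1$, then $\calN$ is countable. If $d=2$, then $|\calN|=0$. If $d=2$ and
$\vp\in C^{0,\alpha}_{\rm loc}$ with $0<\alpha\le1$, then $\calN$ has $\sigma$-finite
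Hausdorff measure $\mathcal H^{2-\alpha}$.
\item[(d)] If $|\calN|=0$, then for each $t\ge0$ the measures $\rho^\eps_t$ converge to
$\rho_t:=(X_t)_\sharp\leb$ locally weak-$\star$, that is, against continuous functions of
compact support.
\end{itemize}
\end{theorem}

The exceptional set is needed. For $\vp(y)=|y_1|$ it is the hyperplane $y_1=0$, so (c) is
sharp for $\alpha=1$.

\begin{proof}[Proof of Theorem~\ref{t:main}, except for the planar case of (c)]
1. \emph{(Convergence)} Part (a) follows from Lemma~\ref{l:paths}(i) and (ii). For (d),
let $\zeta$ be continuous with compact support. Since $1+|x_t|$ and $1+|x_0|$ are
comparable, the functions $\zeta\circ X^\eps_t$ vanish outside a fixed bounded set. They
converge a.e.\ by (a), and dominated convergence applies.

2. \emph{(Points of differentiability)} By a translation and a Galilean change of frame,
assume $y=0$, $\vp(0)=0$ and $\nabla\vp(0)=0$. Let $x_t$ be an inviscid path from $0$, and
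let $\delta>0$. Take $\eta\in M_t(x_t)$ and put $q=(x_t-\eta)/t$. By \eqref{e:qbound}, both
$x_t$ and $\eta$ tend to $0$ with $t$. So for small $t$,
\[
 \tfrac12t|q|^2\le\vp(x_t)-\vp(\eta)\le\delta\,(2|x_t|+t|q|),
 \qquad\text{whence}\qquad |q|\le2\delta+2\sqrt{\delta|x_t|/t}.
\]
The same bound holds for $\dot x_t$, which is a convex combination of such $q$.
Integrating, we find that $m=\max_{s\le t}|x_s|$ satisfies
$m\le2\delta t+4\sqrt{\delta mt}$, so $m\le20\delta t$. Thus $x_t=o(t)$. For two paths
from $0$, the nonincreasing function $|x_t-\hat x_t|/t$ therefore tends to $0$ as
$t\to0$, and must vanish. Rademacher's theorem completes the proof of (b).

3. \emph{(One dimension)} Two distinct paths from the same point differ at all small
positive times, by Lemma~\ref{l:paths}(ii). Paths from different points cannot cross. So
for each $T$, the intervals spanned at time $T$ by the paths from different points have
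disjoint interiors. Only countably many of them are nondegenerate. Take $T=1/n$ for
$n=1,2,\dots$
\end{proof}

\section{Almost everywhere uniqueness in the plane}\label{s:plane}

In this section $d=2$. We first show that an energy of scalars carried by the flow is
monotone in time. We then show that each point of $\calN$ uses a definite amount of it.

\subsection{A monotone energy}

Assume $\vp$ is $\Z^2$-periodic. Fix $\eps,T>0$ and $i\in\{1,2\}$. Let $f$ be the smooth
solution, with $f-x_i$ periodic, of the backward problem
\begin{equation}\label{e:f}
 \D_tf+\nabla u^\eps\cdot\nabla f+\tfrac12\eps\Delta f=0\quad(0<t\le T),\qquad f(x,T)=x_i .
\end{equation}
Put $A=\nabla^2w^\eps_t$ and $p=\nabla^\perp f=(-\D_2f,\D_1f)$. On the torus
$\T^2=\R^2/\Z^2$, define
\[
 E(t)=t\int_{\T^2}p\cdot Ap\,dx .
\]

\begin{prop}\label{p:energy}
For $0<t\le T$,
\begin{equation}\label{e:energy}
 E'(t)=\int_{\T^2}\Bigl(|p|^2\det A+\eps t\sum_k\D_kp\cdot A\,\D_kp\Bigr)dx\ge0,
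 \qquad\text{and}\qquad E(t)\le E(T)=T .
\end{equation}
Moreover, $f(\cdot,t)$ differs from the $i$th component of $X^\eps_{T,t}$ by at most
$T\sqrt{2\eps/t}$.
\end{prop}

\begin{proof}
Let $D=\D_t+\nabla u^\eps\cdot\nabla$ and $S=\nabla^2u^\eps=(I-A)/t$. Differentiating
\eqref{e:HJ} twice gives $DS=-S^2+\frac12\eps\Delta S$. Conjugation by a quarter turn
sends the symmetric matrix $S$ to $(\tr S)I-S$. Hence
\[
 D(tA)=A^2+\tfrac12\eps t\,\Delta A,\qquad Dp=Sp-(\tr S)p-\tfrac12\eps\Delta p .
\]
For periodic $F$ we have $\frac d{dt}\int F=\int(DF+F\tr S)$. Apply this to
$F=t\,p\cdot Ap$. The terms without $\eps$ give the quadratic form in $p$ with matrix
\[
 A^2+2tAS-t(\tr S)A=A^2+2A(I-A)-(2-\tr A)A=(\tr A)A-A^2 .
\]
This equals $(\det A)I$, by the Cayley--Hamilton theorem. Integrating by parts twice, the
remaining terms give
\[
 \tfrac12\eps t\int\bigl(p\cdot(\Delta A)p-2p\cdot A\Delta p\bigr)
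 =\eps t\sum_k\int\D_kp\cdot A\,\D_kp .
\]
Both contributions are nonnegative by \eqref{e:gibbs}. At time $T$, $p$ is a constant unit
vector and $A$ has mean $I$. This proves \eqref{e:energy}.

Next, $f(x,t)$ is the $i$th component of $\E Z_T$, where
$dZ_s=\nabla u^\eps_s(Z_s)\,ds+\sqrt\eps\,dB_s$ and $Z_t=x$. By It\^o's formula and
\eqref{e:osl}, the function $m(s)=\E|Z_s-X^\eps_{s,t}(x)|^2$ satisfies
$m'\le2m/s+2\eps$. Therefore $m(T)\le2\eps T^2/t$.
\end{proof}

\subsection{Counting particles with more than one path}

\begin{proof}[Proof of Theorem~\ref{t:main}(c) for $d=2$]
1. \emph{(Localization)} Membership in $\calN$ depends only on the paths at small times.
By \eqref{e:qbound}, these paths and the minimizers along them stay close to the starting
point. So the part of $\calN$ in a small disc is unchanged if we modify $\vp$ outside a
slightly larger disc. We may thus assume that $\vp$ is $\Z^2$-periodic.

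Let $\calN'=\calN'(T,\delta,i)$ be the set of points from which there are two inviscid
paths whose $i$th components at time $T$ differ by at least $2\delta$. The set $\calN$ is
a countable union of such sets. Fix one of them.

2. \emph{(The length scale)} Let $\sigma(t)$ be the supremum of $|q|$ over all $x$ and all
$q\in\D u_t(x)$, and set
\[
 \ell=\ell(t)=t+t\sigma(t)+\int_0^t\sigma(s)\,ds .
\]
Every $\eta\in M_t(x)$ satisfies $|x-\eta|^2\le2t(\vp(x)-\vp(\eta))$. Hence, as $t\to0$,
\begin{equation}\label{e:ell}
 \ell(t)=o(\sqrt t),\qquad\text{and}\qquad
 \ell(t)=O(t^{1/(2-\alpha)})\quad\text{if }\vp\in C^{0,\alpha}.
\end{equation}
Fix $t<T$ with $\ell<1/8$. An inviscid path from $y$ lies in $B(y,\ell)$ at time $t$.

Now choose $\eps>0$ so small that $W:=\nabla w^\eps_t$ satisfies $|W(x)-x|\le\ell$ for all
$x$. This is possible because, by \eqref{e:super}, every limit of values
$\nabla u^{\eps_j}_t(x_j)$ with $x_j\to x$ and $\eps_j\to0$ lies in $\D u_t(x)$. By
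\eqref{e:gibbs}, $W$ is then a diffeomorphism of $\R^2$. Decrease $\eps$ so that also
$T\sqrt{2\eps/t}\le\delta/8$ and $|X^\eps_{T,t}-X_{T,t}|\le\delta/4$ everywhere. Below,
$f$, $p$ and $A$ are evaluated at time $t$.

3. \emph{(Energy near a point of $\calN'$)} Let $y\in\calN'$. For $2\ell\le r\le3\ell$,
the domain $U_r=W^{-1}(B(y,r))$ satisfies $B(y,\ell)\subset U_r\subset B(y,4\ell)$. It
contains the positions at time $t$ of the two paths from $y$. So the $i$th component of
$X^\eps_{T,t}$ oscillates by at least $3\delta/2$ on $U_r$. Since $X^\eps_{T,t}$ is an open
map, this component takes its extreme values over $\overline{U_r}$ on $\D U_r$. Hence $f$
oscillates by at least $\delta$ on $\D U_r$.

In other words, $f\circ W^{-1}$ oscillates by at least $\delta$ on each circle
$\D B(y,r)$. Integrating over $r$ and changing variables gives
\[
 \delta\ell\le\int_{B(y,3\ell)}|\nabla(f\circ W^{-1})|
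 =\int_{U_{3\ell}}|A^{-1}\nabla f|\det A\,dx=\int_{U_{3\ell}}|Ap|\,dx .
\]
Now $|Ap|^2\le(\tr A)\,p\cdot Ap$, and by the divergence theorem
\[
 \int_{B(y,4\ell)}\tr A\,dx=\int_{\D B(y,4\ell)}(W-y)\cdot n\le40\pi\ell^2 .
\]
The Cauchy--Schwarz inequality yields
\begin{equation}\label{e:local}
 \int_{B(y,4\ell)}p\cdot Ap\,dx\ge\frac{\delta^2}{40\pi}.
\end{equation}

4. \emph{(Covering)} By \eqref{e:local} and Proposition~\ref{p:energy}, a subset of
$\calN'$ whose points are at least $8\ell$ apart on $\T^2$ has at most
$40\pi T/(\delta^2t)$ elements. Taking a maximal such subset, we cover the image of
$\calN'$ in $\T^2$ by that many discs of radius $8\ell(t)$. Let $t\to0$. By \eqref{e:ell},
the total area of the discs tends to zero. In the H\"older case, the sum of their radii to
the power $2-\alpha$ stays bounded.
\end{proof}

\section{Failure of convergence in three dimensions}\label{s:space}

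We now show that Theorem~\ref{t:main}(c) does not extend to $d\ge3$, and that in
Theorem~\ref{t:main}(b) the Lipschitz class cannot be replaced by any larger H\"older
class.

\begin{theorem}\label{t:counter}
Let $d\ge3$ and $\theta>0$. There are a $\Z^d$-periodic potential $\vp$, which belongs to
$C^{0,\alpha}$ for every $\alpha<1$, and a periodic closed set $G$ with
$|G\cap[0,1]^d|>1-\theta$, such that for every $t\in(0,1]$:
\begin{itemize}
\item[(i)] For each $y\in G$, $X^\eps_t(y)$ has no limit as $\eps\to0$. In particular
$G\subset\calN$.
\item[(ii)] The mass $\rho^\eps_t$ has no local weak-$\star$ limit as $\eps\to0$.
\end{itemize}
\end{theorem}

It suffices to treat $d=3$, since $\vp$ can be taken independent of further variables.
We write $y=(y',y_3)$ with $y'\in\R^2$.

The idea is as follows. At a time $t_n$, one horizontal coordinate of the particle is near
$\pm\ell_n/2$ modulo $2\ell_n$. During stage $n$, which lasts from $t_n$ to $t_{n-1}$, this
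sign is copied to the other horizontal coordinate and magnified to the next length
$\ell_{n-1}$. Each operation is performed by a planar potential placed at the bottom of a
family of thin horizontal wells. As time passes, the particle feels deeper and sparser
wells, so the planar potentials act one after another. When the viscosity is $\eps_N$, the
copying fails at stage $N$, and a small bias of sign $(-1)^N$ is magnified instead.

\subsection{The initial potential}

Constants in $O(\cdot)$ are absolute. We fix $n_0$ so large that the inequalities between
parameters below hold for all $n\ge n_0$. Set
\[
 \ell_n=2^{-n^3},\qquad t_n=2^{-8n^2}\ell_n,\qquad V_n=\frac{\ell_{n-2}}{t_n},\qquad
 \eps_n=2^{n^2}\frac{\ell_n^2}{t_n},\qquad\beta_n=(-1)^n .
\]
Stage $n\ge n_0$ has four \emph{levels} $k=4n-i$, where $i=0,1,2,3$. For these we put
\[
 b_k=16^{ni}t_n,\qquad P_k=V_nb_k,\qquad D_k=\frac{4P_k^2}{b_k},\qquad r_k=2^{-n}P_k,\qquad
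 a_k=\frac{r_k^2}{8D_k}=\frac{4^{-n}b_k}{32}.
\]
The wells of level $k$ will have spacing $P_k$, depth $D_k$ and half-width $r_k$. They take
control between the times $a_k$ and $b_k$. Each $P_k=16^{ni}\ell_{n-2}$ is a negative power
of $2$. Direct computation gives
\begin{equation}\label{e:order}
 D_{k+1}\le D_k/8,\qquad r_{k+1}<r_k,\qquad b_{k+1}<a_k<b_k,
\end{equation}
and, for $n>n_0$,
\begin{equation}\label{e:ratios}
 \frac{a_{4n-2}}{b_{4n-1}}=\frac{4^n}{32},\qquad
 \frac{a_{4n-4}}{b_{4n-3}}=2^{2n-11}\frac{\ell_{n-1}}{\ell_n}.
\end{equation}

Let $\xi_n(y)=y_1$ for even $n$ and $\xi_n(y)=y_2$ for odd $n$. Define planar potentials by
$\Phi_k=0$ for even $k$, and
\begin{align*}
 \Phi_{4n-1}&=V_n\dist\bigl((y_1+y_2)/\sqrt2,\ \sqrt2\,\ell_n\Z\bigr),\\
 \Phi_{4n-3}&=V_n\dist(\xi_{n-1},\ell_{n-1}\Z)+V_n\dist(\xi_n,W_n),
 \qquad W_n=P_{4n-3}(\Z+\tfrac12)+\tfrac18\beta_{n-1}\ell_{n-1}.
\end{align*}
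Then $0\le\Phi_k\le V_nP_k=D_k/4$.

Let $\chi_k(z)$ equal $1$ where $\dist(z,P_k\Z)\le r_k/2$, equal $0$ where
$\dist(z,P_k\Z)\ge r_k$, and be linear in between. Let $c_k(h)$ equal $1$ on
$[D_k/2,D_k]$, equal $0$ outside $(D_k/4,2D_k)$, and be linear in between. By
\eqref{e:order}, at most one $c_k(h)$ is nonzero for each $h$. Define
\begin{equation}\label{e:phi}
 g(z)=\sup_kD_k\chi_k(z),\qquad
 \vp(y)=-g(y_3)+\sum_kc_k(g(y_3))\,\Phi_k(y') .
\end{equation}
This potential is $\Z^3$-periodic. Because $\Phi_k\le D_k/4$, the function
$h\mapsto-h+\sum_kc_k(h)\Phi_k(y')$ is nonincreasing and $2$-Lipschitz on $[0,\infty)$.
Therefore
\begin{equation}\label{e:phibounds}
 -g(y_3)\le\vp(y)\le0,\qquad\text{and}\qquad
 \vp(y)\le-\tfrac34D_k\quad\text{where }g(y_3)\ge D_k .
\end{equation}
In stage $n$, the functions $D_k\chi_k$ and $\Phi_k$ have size at most $2^{-n^3+O(n^2)}$
and Lipschitz constant at most $2^{O(n^2)}$. Hence, for every $\alpha<1$,
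\[
 |\vp(y)-\vp(\hat y)|\le C\sup_n\min\bigl(2^{-n^3+Cn^2},\,2^{Cn^2}|y-\hat y|\bigr)
 \le C_\alpha|y-\hat y|^\alpha .
\]

Let $G$ be the set of $y$ such that, for all levels $k$ and all $n\ge n_0$,
\begin{equation}\label{e:G}
 \dist(y_3,P_k\Z)\ge3r_k,\qquad\dist(\xi_n(y),W_n)\ge2r_{4n-3}.
\end{equation}
Its complement in the unit cube has measure at most $\sum_{n\ge n_0}28\cdot2^{-n}$. We take
$n_0$ so large that this is less than $\min(\theta,\frac1{10})$.

\subsection{Which wells a particle feels}

For the rest of the construction $N$ is large, $\eps=\eps_N$, $y\in G$ and
$x_t=X^\eps_t(y)$. Let $Y$ be the random point in \eqref{e:gibbs} at $(x_t,t)$. Put
$H=g(Y_3)$ and $\tau=\exp(-2^N)$. We use only levels $k\le4N+2$, for which
\begin{equation}\label{e:deep}
 D_k/\eps\ge2^{N^2},\qquad r_k\ge\ell_N .
\end{equation}

\begin{lemma}\label{l:depth}
Let $k\le4N+2$.
\begin{itemize}
\item[(i)] For $0<t\le a_k$ we have $|x_t-y|\le r_k$ and $\PP(H>D_{k+1})\le\tau$.
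\item[(ii)] For $b_k\le t\le1$ we have $\PP(H<D_k/2)\le\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The law of $Y$ is $Z^{-1}e^{-\vp/\eps}\gamma$, where $Z\ge1$ because $\vp\le0$. Recall that
$\int e^{\lambda|\eta-x|^2/\eps t}\,d\gamma(\eta)=(1-2\lambda)^{-3/2}$ for $\lambda<\frac12$.

(i) Suppose $t\le a_k$ and $x=x_t$ satisfies $|x-y|\le r_k$. Let $\eta$ be a point with
$g(\eta_3)>D_{k+1}$, and let $j$ be the least level with $\chi_j(\eta_3)>0$. Then $j\le k$
and $g(\eta_3)\le D_j$. By \eqref{e:G}, $|\eta-x|\ge3r_j-r_j-r_k\ge r_j$. Hence
$|\eta-x|^2/4t\ge r_j^2/4a_j=2D_j$, and so
\[
 -\vp(\eta)\le\frac{|\eta-x|^2}{4t}-D_k .
\]
It follows that $\PP(H>D_{k+1})\le2^{3/2}e^{-D_k/\eps}\le\tau$.

It also follows that $-\vp(\eta)\le D_{k+1}+|\eta-x|^2/4t$ for all $\eta$. Thus
$\E\,e^{|Y-x|^2/8\eps t}\le8e^{D_{k+1}/\eps}$, and Jensen's inequality gives
\[
 \E|Y-x|^2\le8t(D_{k+1}+3\eps)<2tD_k .
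\]
By \eqref{e:gibbs}, $|\dot x_t|<\sqrt{2D_k/t}$. Since $\int_0^{a_k}\sqrt{2D_k/t}\,dt=r_k$,
the path cannot reach distance $r_k$ from $y$ by time $a_k$.

(ii) Within distance $P_k$ of any real number there is an interval of length $r_k$ on which
$\chi_k=1$. We have $P_k^2/2t\le D_k/8$ and $2\pi\eps t\le1$, so \eqref{e:phibounds} gives
$Z\ge r_ke^{5D_k/8\eps}$. Therefore $\PP(H<D_k/2)\le r_k^{-1}e^{-D_k/8\eps}$, which is at
most $\tau$ by \eqref{e:deep}.
\end{proof}

For a planar potential $\Phi$, let $v[\Phi]$ be the planar velocity field that it generates
with viscosity $\eps$.

\begin{lemma}\label{l:reduce}
Let $k$ be odd, with $4n_0<k\le4N+1$. For $b_{k+1}\le t\le b_{k-1}$,
\[
 \dot x'_t=\bar v(t)+e(t),\qquad|e(t)|\le8\tau/\sqrt t,
\]
where $\bar v(t)$ is an average of the vectors $v[c\Phi_k](x'_t,t)$ over $c\in[0,1]$. For
$b_k\le t\le a_{k-1}$ we can take $\bar v(t)=v[\Phi_k](x'_t,t)$.
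\end{lemma}

\begin{proof}
Conditionally on $Y_3$, the point $Y'$ has the law in \eqref{e:gibbs} for the planar
potential $\Psi=\sum_jc_j(H)\Phi_j$. Hence $\dot x'_t=\E\,v[\Psi](x'_t,t)$. All these planar
potentials take values in $[0,1]$, so their velocities are at most $2/\sqrt t$, by
\eqref{e:qosc} with $r=\sqrt t$.

Let $b_{k+1}\le t\le b_{k-1}$, so that $t<a_{k-2}$. By Lemma~\ref{l:depth},
$D_{k+1}/2\le H\le D_{k-1}$ except on an event of probability at most $2\tau$. In this
range $\Psi=c_k(H)\Phi_k$, because $\Phi_{k\pm1}=0$. If $b_k\le t\le a_{k-1}$, then likewise
$D_k/2\le H\le D_k$, and hence $\Psi=\Phi_k$, except on an event of probability at most
$2\tau$.
\end{proof}

\subsection{Carrying a sign through the scales}

Each $\Phi_k$ is a sum of functions $V\dist(\xi,p\Z)$, up to translation, of orthogonal
coordinates $\xi$. The velocity $v[c\Phi_k]$ splits in the same way. Lemma~\ref{l:sort} in
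the appendix says that each such coordinate, if it starts at distance at least $\delta$
from the lattice, ends within $\delta'$ of the midpoint of its lattice cell.

In stage $n>n_0$ we apply that lemma with $V=V_n$ and
$(s_0,s_1,s_2,s_3)=(b_{k+1},b_k,a_{k-1},b_{k-1})$, in the following three ways. Each use
requires $m\le N$, so that $\eps\le\eps_m$.
\[
\begin{array}{l|c|c|c|c|c|c}
 & k & \text{coordinate} & p & \delta & \delta' & m\\ \hline
 \text{copy} & 4n-1 & (x_1+x_2)/\sqrt2 & \sqrt2\,\ell_n & \ell_n/100 & \ell_n/100 & n+1\\
 \text{magnify} & 4n-3 & \xi_{n-1} & \ell_{n-1} & \ell_n/10 & \ell_{n-1}/100 & n\\
 \text{reset} & 4n-3 & \xi_n & P_{4n-3} & r_{4n-3} & \ell_{n-1}/100 & n-1
\end{array}
\]

Let us check the hypotheses. In each row $Vs_1=P_k\ge p$, and $s_2/s_1\ge4p/\delta$ by
\eqref{e:ratios}. Take $\omega=\omega(\eps_m,t_{n-1})$, with the function defined in
\eqref{e:omega}. Write $\doteq$ for equality up to a factor $2^{O(n)}$, and let
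$\mu=2^{n^2}$. Then $\omega\doteq\eps_m$, $s_1\doteq t_n$, $\log(s_2/s_1)\doteq1$, and
\[
 \ell_{n-1}\doteq\mu^3\ell_n,\quad P_k\doteq r_k\doteq\mu^6\ell_n,\quad
 t_{n-1}\doteq\mu^3t_n,\quad\eps_{n\mp1}\doteq\mu^{\pm3}\eps_n,\quad\eps_nt_n=\mu\ell_n^2 .
\]
Also $s_3\doteq t_n$ in the first row, and $s_3=t_{n-1}$ in the others. It follows that
$\omega s_3/(p\delta')\doteq\mu^{-2}$ in all three rows. Similarly,
$\omega s_1/(p\delta)\doteq\mu^{-2}$ in the first two rows and $\doteq\mu^{-8}$ in the third.
So \eqref{e:sorthyp} holds. Finally, $\omega\ge\omega(\eps_N,0)$ and $p\le1$, so the error
in Lemma~\ref{l:reduce} satisfies $|e|\le8\tau/\sqrt{t_{N+1}}\le\omega/p$ once $N$ is large.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Put $\sigma=(-1)^N$, and consider the following statements.
\begin{align*}
 (\mathrm A_n)&\qquad
 \dist\bigl(\xi_{n-1}(x_t)-\tfrac18\beta_n\ell_n,\ 2\ell_{n-1}\Z\bigr)\le\ell_n/100
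 &&\text{at }t=t_n=b_{4n},\\
 (\mathrm B_n)&\qquad
 \dist\bigl(\xi_n(x_t)-\tfrac12\sigma\ell_n,\ 2\ell_n\Z\bigr)\le\ell_n/100
 &&\text{at }t=t_n,\\
 (\mathrm C_n)&\qquad
 \sigma\,\xi_{n-1}(x_t)\in[\ell_n/10,\ell_n]+2\ell_{n-1}\Z
 &&\text{at }t=b_{4n-2}.
\end{align*}

1. \emph{(Reset)} Let $n_0<n\le N+1$. By \eqref{e:G} and Lemma~\ref{l:depth}(i), at time
$b_{4n-2}<a_{4n-3}$ the coordinate $\xi_n$ is at distance at least $r_{4n-3}$ from $W_n$. By
the third row, at time $t_{n-1}$ it is within $\ell_{n-1}/100$ of
$P_{4n-3}\Z+\frac18\beta_{n-1}\ell_{n-1}$. Since $\xi_n=\xi_{n-2}$ and
$P_{4n-3}\in2\ell_{n-2}\Z$, this is $(\mathrm A_{n-1})$. Thus $(\mathrm A_n)$ holds for
$n_0\le n\le N$.

2. \emph{(Copying fails at stage $N$)} The potential $\Phi_{4N-1}$ has period
$p=\sqrt2\,\ell_N$ in its variable, and $\eps t_N/p^2=2^{N^2-1}$. By Lemma~\ref{l:reduce} and
Lemma~\ref{l:oneD}(iii), between the times $t_N$ and $b_{4N-2}$ the point $x'_t$ moves at most
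\[
 C\ell_N\exp(-2^{N^2-1})+16\tau\le\ell_N/100 .
\]
Since $\beta_N=\sigma$ and $\frac18-\frac2{100}>\frac1{10}$, statement $(\mathrm A_N)$ implies
$(\mathrm C_N)$.

3. \emph{(Magnification)} For $n_0<n\le N$, the second row shows that $(\mathrm C_n)$ implies
$(\mathrm B_{n-1})$.

4. \emph{(Copying works for $n<N$)} Let $n_0<n<N$, and assume $(\mathrm B_n)$. By
$(\mathrm A_n)$, at time $t_n$ the sum $x_1+x_2$ is within $\ell_n/50$ of
$\frac12\sigma\ell_n+\frac18\beta_n\ell_n$ modulo $2\ell_n$. By the first row, at time
$b_{4n-2}$ it is within $\sqrt2\,\ell_n/100$ of the midpoint of the same cell of $2\ell_n\Z$.
It has therefore changed by $\frac12\sigma\ell_n-\frac18\beta_n\ell_n$, up to an error
$\ell_n/25$. Meanwhile $x_1-x_2$ has changed only through the term $e$, by less than
$\ell_n/100$. So $\xi_{n-1}$ ends within $\ell_n/20$ of
$\frac14\sigma\ell_n+\frac1{16}\beta_n\ell_n$ modulo $2\ell_{n-1}$. This implies
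$(\mathrm C_n)$, whatever the sign of $\beta_n$.

5. \emph{(Conclusion)} By induction, $(\mathrm B_{n_0})$ holds. Let $T=t_{n_0}$ and
$\zeta(x)=\sin(\pi\xi_{n_0}(x)/\ell_{n_0})$. We have shown that for all large $N$,
\[
 (-1)^N\zeta\bigl(X^{\eps_N}_T(y)\bigr)\ge0.99\qquad\text{for all }y\in G .
\]
Hence $X^\eps_T(y)$ has no limit for $y\in G$. The viscous flow commutes with integer
translations, and $G$ fills more than $9/10$ of the unit cube. Therefore
\[
 (-1)^N\int_{\T^3}\zeta\,d\rho^{\eps_N}_T\ge\tfrac12 .
\]
The integral is the value of $\rho^{\eps_N}_T$ on the test function $\zeta\psi$, where $\psi$
is continuous, has compact support, and has integer translates summing to $1$. So
$\rho^\eps_T$ has no limit.

Now let $0<t<T$. We have $X^\eps_T=X^\eps_{T,t}\circ X^\eps_t$ and
$\rho^\eps_T=(X^\eps_{T,t})_\sharp\rho^\eps_t$. The maps $X^\eps_{T,t}$ converge uniformly and
have uniformly bounded displacement. Convergence at time $t$ would thus imply convergence at
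time $T$. Finally, replacing $\vp$ by $T\vp$ rescales time and viscosity, and makes $T=1$.
\end{proof}

\section{Mass measures and the cosmic web}\label{s:web}

We return to general $d$ and $\vp$. The \MA\ measure of $w_t$ is
$\kappa_t(B)=|\D w_t(B)|$. The \emph{shock set} $\Gamma_t$ is the set where $u_t$ is not
differentiable, or equivalently where $M_t(x)$ has more than one point. It is countably
$(d-1)$-rectifiable \cite{CS}, and so has Lebesgue measure zero.

\begin{theorem}\label{t:web}
Let $t>0$.
\begin{itemize}
\item[(i)] If $|\calN|=0$, then $\rho_t(B)=\kappa_t(B)$ for every Borel set $B$ disjoint from
$\Gamma_t$.
\item[(ii)] If $\vp$ is Lipschitz and semi-concave, then the singular parts of $\rho_t$ and
$\kappa_t$ have the same support.
\end{itemize}
\end{theorem}

Part (i) extends the equality of absolutely continuous parts in \cite[Thm.~5.14]{LP} to rough
potentials, and to any singular mass that lies off the shocks. The proof uses the fact that
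paths never leave the shock set, due to Cannarsa, Mazzola and Sinestrari \cite{CMS}.

\begin{prop}\label{p:straight}
If $y\in M_t(x)$, the segment from $(y,0)$ to $(x,t)$ is an inviscid path on $[0,t]$. If
$x\notin\Gamma_t$, it is the only inviscid path that reaches $x$ at time $t$.
\end{prop}

\begin{proof}
The first claim holds because $y$ remains a minimizer at each point of the segment.

For the second, let $x_s$ be an inviscid path with $x_t=x$. Use the variables $\tau=1/s$ and
$z=x_s/s$. Then $M_s(x_s)$ is the set of maximizers of
$z\cdot\eta-\frac12\tau|\eta|^2-\vp(\eta)$, and for a.e.~$s$,
\[
 c:=\frac{dz}{d\tau}=x_s-s\dot x_s\in\co M_s(x_s).
\]
Let $m(\tau)$ be the largest second moment of a probability measure on $M_s(x_s)$ with mean
$c$. If $\eta$ and $\hat\eta$ are maximizers at $\tau$ and $\tau+h$, then adding the two
optimality inequalities gives
\[
 (\hat\eta-\eta)\cdot\bigl(z(\tau+h)-z(\tau)\bigr)\ge\tfrac12h\bigl(|\hat\eta|^2-|\eta|^2\bigr).
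\]
Averaging over $\eta$ and $\hat\eta$, we get
\[
 \frac d{d\tau}\Bigl|\frac{z(\tau+h)-z(\tau)}h\Bigr|^2\ge\frac{m(\tau+h)-m(\tau)}h .
\]
As $h\to0$ this yields $(|c|^2-m)'\ge0$ in the sense of distributions. So the variance
$m-|c|^2$ agrees a.e.\ with a nondecreasing function of $s$. It tends to $0$ as $s\uparrow t$,
because $M_t(x)$ is a single point. Hence it vanishes, and $c\in M_s(x_s)$ for a.e.~$s<t$.

At such a time $s$, the function $r\mapsto|x_r-c|^2/2r+\vp(c)$ touches $r\mapsto u_r(x_r)$ from
above. Therefore $\frac d{ds}u_s(x_s)=\frac12|\dot x_s|^2$ for a.e.~$s<t$, and
\[
 u_t(x)=\vp(x_0)+\frac12\int_0^t|\dot x_s|^2\,ds\ge\vp(x_0)+\frac{|x-x_0|^2}{2t}\ge u_t(x).
\]
Equality forces $x_0\in M_t(x)$ and $\dot x_s$ to be constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:web}]
(i) If $B\cap\Gamma_t=\emptyset$, Proposition~\ref{p:straight} gives
$X_t^{-1}(B)=\D w_t(B)\setminus\calN$.

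(ii) We use the following facts from \cite[Thm.~2.5 and Prop.~5.1]{LP}. Under these
hypotheses $\calN$ is empty, $X_t$ is continuous with bounded displacement, and it is the
locally uniform limit of the homeomorphisms $X^\eps_t$. Also, $T_t=(\D w_t)^{-1}$ is a
continuous map of $\R^d$, and $\kappa_t=(T_t)_\sharp\leb$.

1. \emph{(Splitting the mass)} The set
\[
 \Theta=\bigcup_xM_t(x)=\{y:y\in M_t(T_t(y))\}
\]
is closed. Let $\Omega$ be its complement. By Proposition~\ref{p:straight}, $X_t=T_t$ on
$\Theta$, and both maps send $\Omega$ into $\Gamma_t$. So $\rho_t$ and $\kappa_t$ are each the
sum of the same measure, coming from $\Theta$, and a singular measure coming from $\Omega$.
Since $\Omega$ is open, the supports of these singular measures are $\overline{X_t(\Omega)}$
and $\overline{T_t(\Omega)}$. It suffices to show that these two sets coincide.

2. \emph{(Fibers are connected)} The fibers of $T_t$ are convex. Suppose a fiber $X_t^{-1}(x)$,
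which is compact, is disconnected. Then there is a bounded open set $U$ that contains part but
not all of it, with $|X_t-x|\ge2\delta>0$ on $\D U$. For small $\eps$, the connected set
$(X^\eps_t)^{-1}(B(x,\delta))$ contains the whole fiber and misses $\D U$. This is impossible.

3. \emph{(Conclusion)} Let $F$ be $X_t$ or $T_t$. Each fiber $F^{-1}(x)$ is connected, and it
meets $\Theta$ since it contains $M_t(x)$. If it meets $\Omega$, it must therefore meet
$\D\Omega$. Thus $F(\Omega)\subset F(\D\Omega)\subset\overline{F(\Omega)}$, and so
$\overline{F(\Omega)}=\overline{F(\D\Omega)}$. The last set is the same for both maps, because
$\D\Omega\subset\Theta$.
\end{proof}

\begin{remark}
Semi-concavity cannot be dropped from (ii). Take $\vp=\dist(\cdot,\Z^2)$ and $t\ge1$. Then
$u_t=\dist(\cdot,\Z^2)^2/2t$, and $\kappa_t$ consists of unit masses at the points of
$(\Z+\frac12)^2$. By Theorem~\ref{t:web}(i), $\rho_t$ is also singular. The path from
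$(\frac14,0)$ is unique by Theorem~\ref{t:main}(b), so by symmetry it stays on the line
$x_2=0$. By Theorem~\ref{t:main}(a), all particles that start near $(\frac14,0)$ lie in the
strip $|x_2|<\frac14$ at time $t$. Hence $\rho_t$ charges this strip, while $\kappa_t$ does not.
\end{remark}

\appendix

\section{One-dimensional flow out of a lattice of wells}\label{a:oneD}

Let $p,V,\eps>0$ and $c\in[0,1]$. Denote by $v_c(\xi,t)$ the one-dimensional viscous velocity
generated by the potential $cV\dist(\xi,p\Z)$. Put
\begin{equation}\label{e:omega}
 \omega(\eps,t)=C_0\,\eps\log(2+V^2t/\eps),
\end{equation}
where $C_0$ is a large absolute constant. This is increasing in $\eps$ and in $t$. Part (ii)
below rests on the known rate $\eps\log(1/\eps)$ for $u^\eps-u$, see \cite{CD}. We include the
short proof, since we need the dependence on $V$ and $t$.

\begin{lemma}\label{l:oneD}
\begin{itemize}
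\item[(i)] The function $v_c(\cdot,t)$ is odd, $p$-periodic, and nonnegative on $[0,p/2]$.
\item[(ii)] If $Vt\ge p/2$ and $0\le\xi<p/2$, then
$\displaystyle v_1(\xi,t)\ge\frac\xi t-\frac{\omega(\eps,t)}{p/2-\xi}$.
\item[(iii)] If $\eps t\ge p^2$, then $|v_c|\le C(\eps/p)\,e^{-\eps t/p^2}$, with $C$ absolute.
\end{itemize}
\end{lemma}

\begin{proof}
We have $v_c=-\eps\,\D_\xi f/f$, where $f>0$ is an even, $p$-periodic solution of
$\D_tf=\frac12\eps\D_\xi^2f$. On $(0,p/2)$, the derivative $\D_\xi f$ has nonpositive initial
values and zero boundary values. The maximum principle gives (i). The $j$th Fourier
coefficient of $f$ is at most $e^{-2\pi^2j^2\eps t/p^2}$ times the mean of $f$ in modulus. This
gives (iii).

For (ii), let $F(\eta)=(\xi-\eta)^2/2t+V\dist(\eta,p\Z)$. Its minimum $u=u_t(\xi)$ is attained
at some $\eta_0$ with $|\eta_0-\xi|\le Vt$. We have
\[
 0\le F(\eta)-u\le2V|\eta-\eta_0|+\frac{(\eta-\eta_0)^2}{2t}\quad\text{for all }\eta,
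\]
and $F(\eta)-u\ge(\xi-\eta)^2/4t$ when $|\xi-\eta|\ge4Vt$. Therefore
\[
 e^{(u-u^\eps_t(\xi))/\eps}=\frac1{\sqrt{2\pi\eps t}}\int e^{-(F-u)/\eps}\,d\eta
\]
lies between $1/K$ and $K$, where $K=C(1+V\sqrt{t/\eps})$. Hence
$\osc(u^\eps_t-u_t)\le\omega(\eps,t)$.

The Hopf--Lax solution for the potential $V|\xi|$ increases with $|\xi|$ and equals $\xi^2/2t$
for $|\xi|\le Vt$. Our $u_t$ is the minimum of its translates by $p\Z$, so $u_t(\xi)=\xi^2/2t$
on $[0,p/2]$. Now \eqref{e:super}, with $z=p/2$, gives
\[
 (v_1-\xi/t)(p/2-\xi)\ge(u^\eps_t-u_t)(p/2)-(u^\eps_t-u_t)(\xi)\ge-\omega(\eps,t).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:sort}
Let $0<s_0<s_1<s_2<s_3$, $0<\delta,\delta'\le p/4$ and $\omega\ge\omega(\eps,s_3)$. Assume
$Vs_1\ge p/2$, $s_2/s_1\ge4p/\delta$, and
\begin{equation}\label{e:sorthyp}
 20\,\omega s_1\log(s_2/s_1)\le p\delta,\qquad 20\,\omega s_3\le p\delta'.
\end{equation}
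Let $\xi$ be Lipschitz on $[s_0,s_3]$, with $\dot\xi=\bar v+e$ and $|e|\le\omega/p$. Suppose
that $\bar v(t)$ is an average of the values $v_c(\xi(t),t)$, and that it equals
$v_1(\xi(t),t)$ on $[s_1,s_2]$. If $\dist(\xi(s_0),p\Z)\ge\delta$, then $\xi(s_3)$ is within
$\delta'$ of the midpoint of the component of $\R\setminus p\Z$ that contains $\xi(s_0)$.
\end{lemma}

\begin{proof}
Let $\zeta=\dist(\xi,p\Z)$ and $\nu=\omega/p$. By Lemma~\ref{l:oneD}(i), $\dot\zeta\ge-\nu$
a.e. Hence $\zeta\ge3\delta/4$ on $[s_0,s_1]$.

On $[s_1,s_2]$ we use Lemma~\ref{l:oneD}(ii). As long as $\zeta\le p/4$, we have
$\dot\zeta\ge\zeta/t-5\nu$, and so
\[
 \frac\zeta t\ge\frac{3\delta}{4s_1}-5\nu\log\frac{s_2}{s_1}\ge\frac\delta{2s_1}.
\]
Thus $\zeta$ reaches $p/4$ by time $ps_1/2\delta$. While $p/4\le\zeta\le(p-\delta')/2$,
\[
 t\dot\zeta\ge\frac p4-\frac{2\omega s_3}{\delta'}-\nu s_3
 \ge\frac p4-\frac p{10}-\frac p{80}>\frac p8 .
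\]
So $\zeta$ reaches $(p-\delta')/2$ by time $e^2ps_1/2\delta\le s_2$. After that it can decrease
by at most $\nu s_3\le\delta'/20$. Since $\zeta>0$ throughout, $\xi$ stays in one component of
$\R\setminus p\Z$.
\end{proof}

\end{document}
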